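# Perfect Fluids in the York Canonical Basis of ADM Tetrad Gravity: the Problem of the Closed Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alba and Lusanna obtained the Hamiltonian of rotating dust coupled to ADM tetrad gravity in closed form. We determine all the analytic equations of state for which a closed form exists, allowing algebraic functions and solutions of linear differential equations nested to any depth. The mass density has a closed form if and only if a certain plane curve is algebraic. It is given by radicals and quadratures if and only if this curve has degree at most four. The super-Hamiltonian constraint has a closed form for a larger class of fluids: those whose equation of state has one, and whose particle density, energy density and pressure obey an algebraic relation. In particular, all polytropes and all fluids with $p=k\rho$ have an elementary Dirac Hamiltonian, with arbitrary vorticity, while the Synge gas has no closed form. Finally we treat the irrotational sector and classify the closed forms of the deparametrized Hamiltonian.

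## I. Introduction

The York canonical basis of ADM tetrad gravity [2] separates the inertial gauge variables of the gravitational field from the tidal ones. Matter enters its Dirac Hamiltonian through a mass density and a mass current density. Alba and Lusanna [1] computed both for dust, starting from Brown's action [3], and then studied the irrotational motions and the comoving gauges. They restricted themselves to dust because, for a general fluid, the mass density depends on the root of an auxiliary equation. They regarded this as the main drawback of the approach.

A few soluble cases are known. Refs. [1,4] give some fluids with $p=k\rho$, including the photon gas, and the polytrope with $\Gamma=3$. Ref. [5] gives the polytrope with $\Gamma=2$. Numerical hydrodynamics meets a related inversion, from conserved to primitive variables, which is quadratic for $p=k\rho$ and quartic for the ideal gas [6]. The constraints have also been solved for a matter momentum, implicitly for fluids [7] and explicitly for dust and some scalar fields [8]. We know of no classification of the soluble fluids in any of these problems, and of no proof that special functions cannot solve the remaining ones.

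In this paper we give these classifications. The main one, Result B, concerns the super-Hamiltonian constraint. It shows that an explicit Hamiltonian description does not require solving the auxiliary equation, and it extends the closed form of Ref. [1] to the largest class of fluids for which one exists in these variables.

In Section II we review the fluid in the York canonical basis and define closed forms. In Section III we classify the closed forms of the mass density (Result A).

In Section IV we classify those of the super-Hamiltonian constraint (Result B) and construct the Dirac Hamiltonian. In Section V we study the irrotational motions and the deparametrized Hamiltonian (Result C). The Conclusion states the scope of these results.

Appendices A and B prove the two lemmas on which the impossibility statements rest. They follow Liouville's strategy of examining the last transcendental step of a formula [9].

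## II. The Fluid in the York Canonical Basis

### A. The Canonical Variables

We put $c=1$ and denote the lapse and shift by $N$ and $N^r$. In the York basis the inverse 3-metric is
$${}^3g^{rs}=\tilde\phi^{-2/3}\sum_aQ_a^{-2}V_{ra}V_{sa}.$$
Here $\tilde\phi$ is the volume density, the $Q_a$ depend on the tidal variables, and $V$ depends on the gauge angles. The York time ${}^3K$ and the shear $\sigma_{(a)(b)}$ of the Eulerian observers are explicit functions of the canonical variables (Appendix A of Ref. [1]).

The fluid is described by labels $\alpha^i$ and momenta $\Pi_i$, with $\{\alpha^i,\Pi_j\}=-\delta^i_j\delta^3$. We write $J=\det(\partial_r\alpha^i)>0$ and $\mathcal M_r=\Pi_i\partial_r\alpha^i$, and we introduce three 3-scalars:
$$
x=\frac{J^2}{\tilde\phi^2},\qquad y=\frac{{}^3g^{rs}\mathcal M_r\mathcal M_s}{\tilde\phi^2},\qquad E=\frac{1}{16\pi G}\Big({}^3R+\tfrac23\,{}^3K^2-\sum_{ab}\sigma_{(a)(b)}^2\Big).\tag{2.1}
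$$

The fluid is isentropic. Its energy density $\rho(n)$ is real analytic on an interval of particle densities $n>0$. We put $h=\rho'$, $p=nh-\rho$ and $c_s^2=nh'/h$, and we assume $h>0$ and $c_s^2\le1$ on this interval.

The Legendre transformation [1,3] gives the mass density $\mathcal M=\tilde\phi\,e(x,y)$, where
$$
e=F(n;x,y),\qquad F(n;x,y)=\sqrt{x\,h(n)^2+y}-p(n),\tag{2.2}
$$
and $n$ solves the auxiliary equation
$$
\frac{x^2}{n^2}-\frac{y}{h(n)^2}=x.\tag{2.3}
$$
The squared velocity of the fluid is $v^2=1-n^2/x$. At a root, the $n$-derivative of the left side of Eq. (2.3) is $-2x^2n^{-3}(1-v^2c_s^2)<0$. The root is therefore simple and unique.

The super-Hamiltonian constraint and the Dirac Hamiltonian are
$$
\mathcal H=\mathcal M-\tilde\phi E\approx0,\qquad H_D=H_{grav}+\int d^3\sigma\,(N\mathcal M-N^r\mathcal M_r).\tag{2.4}
$$

### B. The Constraint Surface

Let $\mathcal S$ be the surface $E=e(x,y)$ in the space of $X=(x,y,E)$. We describe a state of the fluid by
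$$\xi=(p,z,u),\qquad z=h/n,\qquad u=h^2.$$
Since $n^2=u/z^2$ and $\rho+p=u/z$, the quantities $p,z,u$ are algebraically dependent exactly when $n,\rho,p$ are. Algebraic dependence always means a nonzero polynomial relation with constant coefficients.

On $\mathcal S$, Eqs. (2.2) and (2.3) become
$$
y=x^2z^2-xu,\qquad E=xz-p.\tag{2.5}
$$
At fixed $\xi$ these equations define a curve parametrized by $x$, which we call a *ruling*. The surface $\mathcal S$ is swept by the rulings of the states of the isentrope.

At the root of Eq. (2.3) the square root in Eq. (2.2) equals $xz$. Hence
$$\partial_nF=h'\,(h/z-n)=0.$$
It follows that $e_x=u/(2xz)$ and $e_y=1/(2xz)$, that is,
$$
z=\frac1{2xe_y},\qquad u=\frac{e_x}{e_y},\qquad p=\frac1{2e_y}-e.\tag{2.6}
$$

Now let $p(X)$ be any function on an open set of $X$-space. We associate with it
$$
z=\frac{E+p}{x},\qquad u=xz^2-\frac yx,\qquad \mathcal D=\partial_x+(2xz^2-u)\,\partial_y+z\,\partial_E.\tag{2.7}
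$$
Then Eqs. (2.5) hold identically, and $\mathcal D$ differentiates along the ruling of $\xi(X)$. The equation
$$
\mathcal Dp=0\tag{2.8}
$$
implies $\mathcal Dz=\mathcal Du=0$. It says that $\xi(X)$ is constant on its own rulings.

### C. Functions in Closed Form

Consider a tower $\mathbb C(X)=\mathbb F_0\subset\mathbb F_1\subset\dots\subset\mathbb F_l$ of fields of meromorphic germs at a point. Each step adjoins holomorphic germs of one of two types:

- **(a)** a function algebraic over $\mathbb F_{j-1}$;
- **(b)** the entries of an invertible matrix $Y$ satisfying $\partial_iY=A_iY$, where the matrices $A_i$ have entries in $\mathbb F_{j-1}$.

A holomorphic element of such a tower is *in closed form*. The same definition applies in any number of variables. It includes exponentials, logarithms, primitives, Bessel and hypergeometric functions, and their compositions.

The class is stable under differentiation, under algebraic changes of variables, and under fixing a variable at a generic value. We may always move the base point to a nearby generic point.

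A function is given *by radicals and quadratures* if each step adjoins only a radical, a function whose partial derivatives lie in the previous field, or the exponential of such a function.

The following lemmas are proved in the Appendices.

**Lemma 1.** *If a closed-form function $p(X)$ solves Eq. (2.8), then $p,z,u$ are algebraically dependent.*

**Lemma 2.** *If a nonzero function, in closed form at a point of $\mathcal S$, vanishes on $\mathcal S$, then $n,\rho,p$ are algebraically dependent along the isentrope.*

## III. The Mass Density

### A. The Classification

Let $\mathcal C$ be the plane curve $n\mapsto(z^2,u)$. Its homogeneous coordinates, up to order, are $[h^2:n^2:n^2h^2]$.

**Result A.** *The function $e(x,y)$ has a closed form if and only if $\mathcal C$ is an arc of an algebraic curve. It is given by radicals and quadratures if and only if this irreducible curve has degree $d\le4$.*

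Suppose that $e$ has a closed form. By Eq. (2.6), so do $z(x,y)$ and $u(x,y)$. Put $\hat p(X)=x\,z(x,y)-E$. The functions associated with $\hat p$ by Eq. (2.7) are again $z(x,y)$ and $u(x,y)$. They are constant along the rulings, so $\mathcal D\hat p=z+x\mathcal Dz-z=0$.

Lemma 1 now gives a polynomial relation among $\hat p,z,u$. Since $E$ is a free variable, the coefficient of each power of $\hat p$ vanishes separately. Thus $\mathcal C$ is algebraic.

Conversely, let $\mathcal C$ be algebraic of degree $d$. The first of Eqs. (2.5) says that $(z^2,u)$ lies on the line
$$
u=x\,z^2-y/x,\tag{3.1}
$$
which is the generic line of the plane. So $z^2$ is a root of a polynomial of degree $d$ over $\mathbb C(x,y)$. One quadrature of $dp=du/(2z)$ then gives $p$, and $e=xz-p$. For $d\le4$ the polynomial is soluble by radicals.

For $d\ge5$ we use a classical theorem [10]: the Galois group of the intersection of an irreducible complex plane curve of degree $d$ with the generic line is the symmetric group $S_d$.

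In a tower of radicals and quadratures, each step replaces this Galois group by a normal subgroup with cyclic quotient. Indeed, a transcendental generator leaves the group unchanged. An algebraic primitive already lies in the field, as one sees by taking its trace. An algebraic exponential of a primitive is a radical, as one sees by taking its norm.

The group therefore always contains the alternating group, which is simple and transitive. So $z^2$ never enters the tower, and by Eq. (2.6) neither does $e$. This proves Result A.

### B. Examples

1) Let $p=k\rho$, so that $\rho=\mu n^{1+k}$. For $k=0$ and $k=1$ the curve is a line. For $k=a/b\in(0,1)$ in lowest terms it is $[1:s^{b-a}:s^b]$, with $s=n^{2/b}$, and $d=b$. The complete list of soluble cases in $0\le k\le1$ is
$$k=0,\ \tfrac14,\ \tfrac13,\ \tfrac12,\ \tfrac23,\ \tfrac34,\ 1.$$
The values $\frac14,\frac23,\frac34$ are absent from Ref. [1]. For irrational $k$ the mass density has no closed form at all.

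2) Let $\rho=mn+\kappa n^\Gamma/(\Gamma-1)$, with $m,\kappa>0$ and $\Gamma>1$. For $\Gamma-1=a/b$ in lowest terms, put $n=s^b$, so that $h=m+\text{const}\cdot s^a$. The homogeneous coordinates have no common zero and have maximal degree $2(a+b)$. Two generic parameters $s$ and $\omega s$ give the same point exactly when $\omega^{2b}=\omega^a=1$. Hence
$$d=2(a+b)/\gcd(a,2).$$
*Only $\Gamma=2$ and $\Gamma=3$ are soluble by radicals and quadratures.* For $\Gamma=5/3$ and $4/3$ one has $d=5$ and $8$. For irrational $\Gamma$ there is no closed form.

3) The degenerate Fermi gas has $h^2=m^2+(\kappa n)^{2/3}$. Eq. (2.3) becomes the quartic
$$
(u-m^2)^3(xu+y)=\kappa^2x^2u.\tag{3.2}
$$
This gas is therefore soluble at all densities.

## IV. The Dirac Hamiltonian

### A. The Classification

In general relativity we need only a function that defines the surface $\mathcal S$. It need not have the form $e(x,y)-E$.

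**Result B.** *Near some point of $\mathcal S$ there is a nonzero closed-form function $\Phi(x,y,E)$ vanishing on $\mathcal S$ if and only if both of the following hold:*

*(i) $n,\rho,p$ are algebraically dependent along the isentrope;*

*(ii) an arc of the graph of $\rho(n)$ lies in the zero set of a nonzero closed-form function $f(n,\rho)$.*

*In this case, near generic points of that part of $\mathcal S$, there is a closed-form function $\hat e(x,y,E)$ with*
$$\hat e-e=O\big((E-e)^2\big).$$

Condition (ii) only asks that the equation of state itself be given in closed form, possibly implicitly. The necessity of (i) is Lemma 2. So we assume (i) and show that $\Phi$ exists exactly when (ii) holds.

There is a relation $\mathcal R(n,\rho,p)=0$ whose derivative $\mathcal R_p$ does not vanish identically on the isentrope. To see this, take a relation of minimal degree. If it contains $p$, minimality gives the claim. Otherwise $\mathcal R_\rho\not\equiv0$ on the isentrope, and we use instead the relation $n\mathcal R_n+(\rho+p)\mathcal R_\rho=0$.

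For a trial value $Z$ of $E+p$, put
$$
\hat p=Z-E,\qquad\hat\rho=E-\frac yZ,\qquad\hat n=\sqrt{x\Big(1-\frac y{Z^2}\Big)}.\tag{4.1}
$$
On $\mathcal S$ and at $Z=xz$ these are the true $p,\rho,n$. There we have $\partial_Z\hat\rho=v^2$ and $\partial_Z\hat n=v^2/h$. Differentiating $\mathcal R=0$ along the isentrope gives $\mathcal R_n+h\mathcal R_\rho=-hc_s^2\mathcal R_p$. Therefore
$$
\partial_Z\,\mathcal R(\hat n,\hat\rho,\hat p)=(1-v^2c_s^2)\,\mathcal R_p.\tag{4.2}
$$
Wherever $\mathcal R_p\ne0$, the equation $\mathcal R(\hat n,\hat\rho,\hat p)=0$ thus defines an algebraic function $Z(X)$, analytic near $\mathcal S$.

The resulting algebraic map $X\mapsto(x,\hat n,\hat\rho)$ is locally invertible. Indeed, $\mathcal R=0$ determines $\hat p$ from $\hat n,\hat\rho$, and then
$$
Z=\frac{x(\hat\rho+\hat p)}{\hat n^2},\qquad E=Z-\hat p,\qquad y=Z(E-\hat\rho).\tag{4.3}
$$
This map carries $\mathcal S$ onto the cylinder $\hat\rho=\rho(\hat n)$. Given $f$, we take $\Phi=f(\hat n,\hat\rho)$. Given $\Phi$, we obtain $f$ by changing variables and fixing a generic $x$.

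Finally, replacing $\Phi$ by a suitable $E$-derivative, we may assume $\Phi_E\ne0$ at generic points of $\mathcal S$. Then $\hat e=E-\Phi/\Phi_E$ has the required property. This proves Result B.

### B. The Explicit Hamiltonian

When $\rho(n)$ is itself in closed form there is a more convenient choice:
$$
\hat e=F(\hat n;x,y).\tag{4.4}
$$
The difference $\hat n-n$ vanishes on $\mathcal S$, and $F$ is stationary at $n$. So $\hat e-e$ is again of second order. The same holds for any analytic $\hat n$ that agrees with $n$ on $\mathcal S$.

Put $\hat{\mathcal M}=\tilde\phi\,\hat e$ and
$$
\hat H_D=H_{grav}+\int d^3\sigma\,(N\hat{\mathcal M}-N^r\mathcal M_r).\tag{4.5}
$$
We have $\hat{\mathcal M}-\mathcal M=\lambda\mathcal H^2$, with $\lambda$ analytic near $\mathcal S$. Every term in the variation of $\int N\lambda\mathcal H^2$, including the surface terms, contains $\mathcal H$ or one of its spatial derivatives, and so vanishes weakly.

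*Thus $\hat H_D$ and $H_D$ generate the same Hamilton equations on the constraint manifold, with the same lapse and shift.* The constraints remain first class. No restriction on the vorticity or on the gauge has been made.

For $p=k\rho$, with any real $0<k\le1$, we take $\mathcal R=p-k\rho$ and determine $\hat n$ from $\hat p=k\mu\hat n^{1+k}$. We get
$$
\hat p=\tfrac12\Big[\sqrt{(1+k)^2E^2-4ky}-(1-k)E\Big],\tag{4.6}
$$
$$
\hat{\mathcal M}=\sqrt{(1+k)^2\mu^2\Big(\frac{\hat p}{k\mu}\Big)^{\frac{2k}{1+k}}J^2+{}^3g^{rs}\mathcal M_r\mathcal M_s}\;-\;\tilde\phi\,\hat p.\tag{4.7}
$$
These formulas hold in the whole region $E>\sqrt y$. The equation $\hat{\mathcal M}=\tilde\phi E$ fixes $J$ uniquely there, so it has no spurious solutions. As $k\to0$, Eq. (4.7) tends to the dust mass density of Ref. [1].

For a polytrope with any real $\Gamma>1$ we take $\mathcal R=p-(\Gamma-1)(\rho-mn)$. Then $Z$ is the root, equal to $E+p$ on $\mathcal S$, of
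$$
\big[Z^2-\Gamma EZ+(\Gamma-1)y\big]^2=(\Gamma-1)^2m^2x\,(Z^2-y).\tag{4.8}
$$
Eqs. (4.1), (4.4) and (4.8) express $\hat{\mathcal M}$ by radicals and real powers. Since $\mathcal R_p=1$, this expression is regular at every state.

Eqs. (4.6) and (4.8) are the known inversions of Ref. [6]. Here they are evaluated on the *gravitational* scalar $E$ and inserted into the stationary expression (2.2). The resulting Hamiltonians remain valid when $\mu$ or $\kappa$ depends on an entropy $s(\alpha^i)$, because the argument is pointwise.

### C. Fluids without a Closed Form

Condition (i) can fail for an elementary equation of state. Take $\rho=mn+an^{\Gamma_1}+bn^{\Gamma_2}$, with $ab\neq0$ and $1,\Gamma_1,\Gamma_2$ linearly independent over $\mathbb Q$. Then $n,\rho,p$ are an invertible linear transform of the algebraically independent functions $n,n^{\Gamma_1},n^{\Gamma_2}$.

It also fails for the Synge gas [11]. With $\beta=m/T$ and $\mathcal G=K_3(\beta)/K_2(\beta)$, its isentropes are
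$$
p=\frac{mn}\beta,\qquad\rho+p=mn\,\mathcal G,\qquad n=n_0\,\frac{K_2(\beta)}{\beta}\,e^{\beta\mathcal G}.\tag{4.9}
$$
We must show that $\beta,\mathcal G,n$ are algebraically independent.

At small $\beta$ we have $\mathcal G=4/\beta+\beta/2+\frac14\beta^3\ln\beta+O(\beta^3)$. This is not a Puiseux expansion, so $\mathcal G$ is transcendental over $\mathbb C(\beta)$.

If $n$ were algebraic over $\mathbb C(\beta,\mathcal G)$, then $e^{\beta\mathcal G}$ would satisfy a polynomial equation with coefficients meromorphic in $|\arg\beta|<\pi$. But $K_2$ has zeros in this sector [12]. At such a zero $\mathcal G$ has a pole and $e^{\beta\mathcal G}$ has an essential singularity. A root of such an equation grows at most like a power, which is a contradiction.

*Therefore the constraint of the Synge gas has no closed form, even if Bessel functions are allowed.*

Lemma 1 also settles the inversion problem of numerical hydrodynamics. There the state is constrained only by a caloric equation of state relating $n,\rho,p$. The recovered pressure $p(X)$ is constant on rulings, so it solves Eq. (2.8). By Lemma 1 and Eq. (4.1), *the recovery has a closed form if and only if the caloric equation of state is algebraic.*

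## V. Irrotational Motions and Deparametrization

### A. The Hamilton Equations and the Vorticity

Put $w_r=\mathcal M_r/J$ and $W=(1-v^2)^{-1/2}$, so that $h^2W^2=h^2+{}^3g^{rs}w_rw_s$. From Eq. (2.6),
$$\frac{\partial\mathcal M}{\partial J}=\frac hW,\qquad \frac{\partial\mathcal M}{\partial\mathcal M_r}=\frac{{}^3g^{rs}w_s}{hW}=v^r.$$
With $\mathcal V^r=Nv^r-N^r$, the Hamilton equations of the fluid are
$$
\partial_\tau\alpha^i=-\mathcal V^r\partial_r\alpha^i,\qquad\partial_\tau\Pi_i=-\partial_r(\mathcal V^r\Pi_i)-J\frac{\partial\sigma^r}{\partial\alpha^i}\,\partial_r\Big(\frac{Nh}W\Big).\tag{5.1}
$$
On the constraint manifold we may set $h=h(\hat n)$. For the fluids of Section IV B these equations are then explicit.

Since $w=(\Pi_i/J)\,d\alpha^i$, they imply the familiar circulation law
$$
(\partial_\tau+\mathcal L_{\mathcal V})\,w=-d(Nh/W).\tag{5.2}
$$
The irrotational sector $dw=0$ is therefore preserved, and in it $w=dS$. The comoving condition $w=0$ is preserved exactly when $Nh$ depends only on $\tau$. For dust this is the condition on the lapse found in Ref. [1].

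That paper leaves open the gauge fixings for the volume-preserving relabellings generated by $dw\approx0$. They can be taken from the Knothe–Rosenblatt map [13]. Let $J$ be smooth, positive and rapidly decreasing with its derivatives. Let $\alpha$ map $\mathbb R^3$ diffeomorphically onto the box $(0,\mathcal N)\times(0,1)^2$, where $\mathcal N$ is the particle number. With $\nu_2=\int J\,d\sigma^3$ and $\nu_1=\int\nu_2\,d\sigma^2$, define
$$
\bar\alpha^1=\int_{-\infty}^{\sigma^1}\nu_1,\qquad\bar\alpha^2=\frac1{\nu_1}\int_{-\infty}^{\sigma^2}\nu_2,\qquad\bar\alpha^3=\frac1{\nu_2}\int_{-\infty}^{\sigma^3}J.\tag{5.3}
$$
This map has Jacobian $J$, so it differs from $\alpha$ by a relabelling. It satisfies $\partial_2\bar\alpha^1=\partial_3\bar\alpha^1=\partial_3\bar\alpha^2=0$ and has positive diagonal derivatives. It is the only such label map, as one sees by integrating $J=\partial_1\bar\alpha^1\,\partial_2\bar\alpha^2\,\partial_3\bar\alpha^3$ over $\sigma^3$ and then over $\sigma^2$. These conditions therefore fix globally the group of all volume-preserving relabellings of the box.

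### B. The Deparametrized Hamiltonian

When the velocity potential is used as a clock, one solves the constraint for its momentum, $J=\tilde\phi\sqrt{x(y,E)}$. The super-momentum constraints then express $y$ through the gravitational field [7,8].

**Result C.** *The function $x(y,E)$ has a closed form if and only if $\rho$ and $p$ are algebraically dependent. It is given by radicals and quadratures if and only if the plane curve $(\rho-p,\rho p)$ has degree at most four.*

Suppose that $x(y,E)$ has a closed form. By Eq. (2.6), so do $p=-E-x_E/(2x_y)$ and $\rho=E-y/Z$, where $Z=E+p$.

Regard $p$ as a function of $X$ that does not depend on $x$. Then
$$x\,\mathcal Dp=(Z^2+y)\,p_y+Z\,p_E.$$
This is independent of $x$ and vanishes on $\mathcal S$, so it vanishes identically. Lemma 1 gives a relation among $p$, $z=Z/x$ and $u=z(\rho+p)$. Since $x$ is free, we obtain a relation between $\rho$ and $p$.

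Conversely, Eq. (4.3) gives
$$
E^2-y=(\rho-p)\,E+\rho p,\tag{5.4}
$$
which is the generic line in the plane $(\rho-p,\rho p)$. Its intersection with the curve determines $\rho$ and $p$. Then $\ln n=\int d\rho/(\rho+p)$ and $x=n^2(E+p)/(\rho+p)$. The Galois argument of Section III A gives the statement about the degree. This proves Result C.

## VI. Conclusion

The three forms of the Hamiltonian require three different algebraic relations. An explicit mass density requires one between $n$ and $h$. An explicit deparametrized Hamiltonian requires one between $\rho$ and $p$. An explicit constraint requires only one among $n$, $\rho$ and $p$, together with an equation of state in closed form.

The last condition holds for every polytrope and every law $p=k\rho$. The explicit treatment of Ref. [1] therefore extends to the standard fluids of cosmology and stellar structure, although most of them have no mass density expressible by radicals and quadratures.

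The impossibility statements concern functions of the scalars (2.1), in the class defined in Section II C. They do not exclude descriptions with auxiliary fields or with non-local canonical variables. We have also assumed $J>0$, so free boundaries are not treated.

## Appendix A: The Closed-Form Solutions of Eq. (2.8)

### 1. Separate Algebraicity

For fixed $X$, Eqs. (2.5) define in $\xi$-space the parabola
$$\gamma_X:\quad p=xz-E,\qquad u=xz^2-y/x.$$
As $y$ and $E$ vary, these are the integral curves of
$$
\eta_x=\partial_z+x\,(\partial_p+2z\,\partial_u).\tag{A1}
$$

We need the following fact. *A holomorphic germ at $\xi_0$ that is algebraic along the integral curves of $\eta_{x_1}$ and of $\eta_{x_2}$, with $x_1\ne x_2$, is algebraic.* This is a special case of the theorems of Sharipov–Sukhov and Merker [14]. We include a proof.

Let $g(a,s)$ be holomorphic in a polydisc about the origin and algebraic in $s$ for every $a$. For each integer $b$, form the matrix whose columns are the Taylor coefficients in $s$ of the functions $s^ig^j$, $0\le i,j\le b$. The columns are dependent on an analytic set of values of $a$. These sets cover the domain of $a$, so by Baire's theorem one of them is the whole domain.

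Hence $g$ is algebraic over $\mathbb K(s)$, where $\mathbb K$ is the field generated by the functions $\partial_s^jg(a,0)$. This has two consequences.

- **(α)** If these functions are algebraic in $a$, then $g$ is algebraic.
- **(β)** Every partial derivative of $g$ is algebraic in $s$ for each $a$. For generic $a$ this follows, with bounded degree, by differentiating the minimal equation of $g$. The vanishing of the corresponding minors then extends it to all $a$.

In the polynomial coordinates $a=(p-xz,\,u-xz^2)$, $s=z$, we have $\eta_x=\partial_s$. By (β), the class $\mathcal A$ of germs algebraic along both families is stable under $\eta_{x_1}$ and $\eta_{x_2}$.

Let $\Psi_k(s_1,\dots,s_k)$, for $k\le3$, be the point reached from $\xi_0$ by the first $k$ of the flows of $\eta_{x_1},\eta_{x_2},\eta_{x_1}$. These maps are polynomial. We show by induction that $g\circ\Psi_k$ is algebraic for all $g\in\mathcal A$.

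The function $g\circ\Psi_k$ is algebraic in $s_k$. Its Taylor coefficients in $s_k$ are $(\eta^jg)\circ\Psi_{k-1}$, where $\eta$ is the $k$-th field, and they are algebraic by induction. So (α) applies.

The Jacobian of $\Psi_3$ is $\pm2(x_2-x_1)^2s_2$. Thus $\Psi_3$ has an algebraic local inverse at generic points, and $g$ is algebraic.

### 2. Proof of Lemma 1

Since $\mathcal D\xi=0$, the map $X\mapsto\xi(X)$ has rank at most two. Since $\xi$ and $x$ determine $X$, the rank is exactly two. Its image is locally a surface $\mathcal Z$, and $(\xi,x)$ ranges over an open subset of $\mathcal Z\times\mathbb C$.

The fields $\partial_z$ and $\partial_p+2z\partial_u$ have commutator $2\partial_u$, so they cannot both be tangent to an open piece of $\mathcal Z$. Therefore *$\eta_x$ is transversal to $\mathcal Z$ at $\xi(X)$ for generic $X$.*

Let $j$ be minimal such that $p$ is algebraic over $\mathbb F_j$. If $j=0$, then $p,z,u$ are functionally dependent algebraic functions, hence algebraically dependent.

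If $j>0$, the step is of type (b). Write $\mathbb L=\mathbb F_{j-1}$ and $\mathbb F_j=\mathbb L(Y)$. This is a Picard–Vessiot extension. Its differential automorphisms are the maps $Y\mapsto Yg$, with $g$ in a linear algebraic group $\mathsf G$ whose dimension is the transcendence degree of the extension [15].

The derivations $\delta_A:Y\mapsto YA$, for $A$ in the Lie algebra of $\mathsf G$, therefore span all the $\mathbb L$-derivations of $\mathbb L(Y)$. They extend uniquely to $\mathbb L(Y,p)$. Since $p$ is transcendental over $\mathbb L$, some $\delta_Ap$ is nonzero.

Choose a holomorphic algebraic arc $g(c)$ in $\mathsf G$ with $g(0)=1$ and $g'(0)=A$. Let $P(X,Y,p)=0$ be the minimal equation of $p$ over $\mathbb L(Y)$. Near a generic base point, define $p(X,c)$ by
$$
P\big(X,Yg(c),p(X,c)\big)=0,\qquad p(X,0)=p(X).\tag{A2}
$$
This function has three properties.

1. For each $c$ it solves Eq. (2.8), because $Y\mapsto Yg(c)$ extends to a differential isomorphism sending $p$ to $p(\cdot,c)$.
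2. For each $X$ it is algebraic in $c$.
3. At $c=0$ we have $\partial_cp=\delta_Ap\ne0$.

By the first property, each map $\xi(\cdot,c)$ has a surface $\mathcal Z_c$ as its image. By the third, $\partial_c\xi=x^{-1}(\partial_cp)\,\eta_x$ is transversal to $\mathcal Z_0=\mathcal Z$. These surfaces therefore foliate a neighbourhood, and there is a holomorphic function $C$ with
$$C\big(\xi(X,c)\big)=c.$$

By the second property, $C$ is algebraic along each nearby parabola $\gamma_X$. The first part of this Appendix shows that $C$ is algebraic. Since $C$ is nonzero and vanishes on $\mathcal Z$, the constant term of its minimal polynomial, with denominators cleared, is a nonzero polynomial vanishing on $\mathcal Z$. This proves Lemma 1.

## Appendix B: The Extension off the Constraint Surface

To prove Lemma 2 we extend the pressure from $\mathcal S$ to a closed-form solution of Eq. (2.8). We work with the complexified germ of $\mathcal S$.

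Let $j$ be minimal such that $\mathbb F_j$ contains a nonzero holomorphic germ $\Phi$ vanishing on $\mathcal S$. If $j=0$, then $e$ is algebraic. By Eq. (2.6), $p,z,u$ are then three algebraic functions of two variables, and the lemma follows.

Let $j>0$ and $\mathbb L=\mathbb F_{j-1}$. Every nonzero element of $\mathbb L$ is a quotient of holomorphic elements, so by minimality it is finite and nonzero at generic points of $\mathcal S$. If $\Phi$ were algebraic over $\mathbb L$, the constant term of its minimal polynomial would vanish on $\mathcal S$. Hence the step is of type (b), with $\mathbb F_j=\mathbb L(Y)$ and $\partial_iY=A_iY$.

Let $B$ be a matrix of indeterminates. Let $\mathfrak p\subset\mathbb L[B]$ be the prime ideal of the polynomials $P$ for which $P(X,Y(X))$ vanishes on $\mathcal S$, and let $\mathcal O=\mathbb L[B]_{\mathfrak p}$. Extend $\partial_i$ to derivations $\nabla_i$ of $\mathcal O$ by $\nabla_iB=A_iB$. For every constant matrix $g$ near $1$,
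$$
\partial_i\big[P(X,Yg)\big]=(\nabla_iP)(X,Yg).\tag{B1}
$$

Take the numerator of $\Phi$ and differentiate it if necessary. This gives $P_0\in\mathfrak p$ such that $P_0(X,Y)$ vanishes exactly to first order at generic points of $\mathcal S$. Its gradient is proportional to $(-e_x,-e_y,1)$. By Eq. (2.6), the pressure on $\mathcal S$ equals $\pi(X,Y)$, where
$$
\pi=-E-\frac{\nabla_EP_0}{2\nabla_yP_0}\in\mathcal O.\tag{B2}
$$

The local ring $\mathcal O$ is regular. Choose a regular system of parameters $P_1,\dots,P_q\in\mathfrak p$. In characteristic zero the Jacobian $\partial P_a/\partial B$ has rank $q$ modulo $\mathfrak p$. Near a generic point of $\mathcal S$ we can therefore solve
$$
P_a\big(X,Y(X)\,g\big)=0,\qquad a=1,\dots,q,\tag{B3}
$$
for $q$ suitable entries of $g$, keeping the other entries equal to those of the identity matrix.

The solution $g(X)$ is holomorphic, algebraic over $\mathbb F_j$, and equal to $1$ on $\mathcal S$. Since the $P_a$ generate $\mathfrak p\mathcal O$, every element of this ideal vanishes identically at $B=Y(X)g(X)$.

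Define
$$\hat p(X)=\pi\big(X,Y(X)g(X)\big).$$
This function is in closed form and equals the pressure on $\mathcal S$.

Let $\nabla_\pi=\nabla_x+(2xz^2-u)\nabla_y+z\nabla_E$, with $z,u$ formed from $\pi$ as in Eq. (2.7). On $\mathcal S$ this is differentiation along the rulings. Along them each $P_a$ vanishes and the pressure is constant. Hence $\nabla_\pi P_a$ and $\nabla_\pi\pi$ belong to $\mathfrak p\mathcal O$, and they vanish at $B=Yg(X)$.

Now apply to Eq. (B3) the operator $\mathcal D$ formed from $\hat p$. By Eq. (B1) we get $(\partial P_a/\partial g)\cdot\mathcal Dg=0$, and so $\mathcal Dg=0$. Consequently
$$
\mathcal D\hat p=(\nabla_\pi\pi)\big(X,Yg(X)\big)=0.\tag{B4}
$$
Lemma 1 gives a polynomial relation among $\hat p$ and the associated $z,u$. Restricted to $\mathcal S$, it is a relation along the isentrope. This proves Lemma 2.

## References

[1] D. Alba and L. Lusanna, *Dust in the York Canonical Basis of ADM Tetrad Gravity: the Problem of Vorticity* (arXiv 1106.0403).

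[2] D. Alba and L. Lusanna, Gen. Rel. Grav. **39**, 2149 (2007) (arXiv gr-qc/0604086).

[3] J. D. Brown, Class. Quantum Grav. **10**, 1579 (1993); *On Variational Principles for Gravitating Perfect Fluids* (arXiv gr-qc/9407008), Eqs. (2.14)–(2.16).

[4] L. Lusanna and D. Nowak-Szczepaniak, Int. J. Mod. Phys. **A15**, 4943 (2000) (arXiv hep-th/0003095); D. Alba and L. Lusanna, Int. J. Mod. Phys. **A19**, 3025 (2004) (arXiv hep-th/0209032).

[5] J. R. Westernacher-Schneider, *Exploration of Hamiltonian Formulations of Baroclinic Hydrodynamics* (arXiv 2004.15000).

[6] F. Eulderink and G. Mellema, *General Relativistic Hydrodynamics with a Roe Solver* (arXiv astro-ph/9411056); D. W. Neilsen and M. W. Choptuik, Class. Quantum Grav. **17**, 733 (2000); D. Ryu, I. Chattopadhyay and E. Choi, *Equation of State in Numerical Relativistic Hydrodynamics* (arXiv astro-ph/0605550).

[7] J. Kijowski, A. Smólski and A. Górnicka, Phys. Rev. **D41**, 1875 (1990); J. D. Brown and D. Marolf, *On Relativistic Material Reference Systems* (arXiv gr-qc/9509026).

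[8] J. D. Brown and K. V. Kuchař, Phys. Rev. **D51**, 5600 (1995); K. V. Kuchař and J. D. Romano (arXiv gr-qc/9501005); F. Markopoulou (arXiv gr-qc/9601038); I. Kouletsis (arXiv gr-qc/9601043).

[9] J. F. Ritt, *Integration in Finite Terms* (Columbia University Press, 1948).

[10] J. Harris, Duke Math. J. **46**, 685 (1979); E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, *Geometry of Algebraic Curves I* (Springer, 1985), Ch. III, §1.

[11] J. L. Synge, *The Relativistic Gas* (North-Holland, 1957).

[12] G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge University Press, 1944), §15.7.

[13] M. Rosenblatt, Ann. Math. Statist. **23**, 470 (1952); H. Knothe, Michigan Math. J. **4**, 39 (1957).

[14] R. A. Sharipov and A. B. Sukhov (arXiv alg-geom/9412015); J. Merker (arXiv math/9906057).

[15] E. R. Kolchin, *Differential Algebra and Algebraic Groups* (Academic Press, 1973), Ch. VI; M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations* (Springer, 2003), Ch. 1 and Appendix D.
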